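\documentclass[11pt, leqno]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}[section]
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CLA}[THM]{\textbf{Claim}}
\newtheorem{CON}[THM]{\textbf{Conjecture}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{A Short Proof of the Plantholt--Shan Theorems\\
on the Multigraph Overfull Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Call a subgraph $H$ of a multigraph $G$ overfull when
$|E(H)|>\Delta(G)\lfloor |V(H)|/2\rfloor$. The Multigraph Overfull Conjecture
predicts that, in a dense multigraph, such subgraphs are the only obstacle to
an edge coloring with $\Delta(G)$ colors. We give a short common proof of
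three theorems of Plantholt and Shan on this conjecture, and lower their
additive constant from $18$ to $13$. For a multigraph $G$ of large even order
$n$ and multiplicity at most $r$, the results are these.

(1) $G$ has a 1-factorization if it is regular of degree at least $r(n/2+13)$.

(2) $\chi'(G)=\lceil\chi'_f(G)\rceil$ if $\delta(G)\ge r(n/2+13)$ and some
subgraph is overfull.

(3) For fixed $\ve>0$, $\chi'(G)=\Delta(G)$ if $\delta(G)\ge(1+\ve)rn/2$ and
no subgraph is overfull.

As in the original work, the case of simple graphs is taken as known. We reduce
to it by making $G$ regular with virtual edges and then applying a single
decomposition lemma.

\section{Introduction}

Throughout, a \emph{graph} is finite and loopless and may have parallel edges.
It is \emph{simple} if it has no parallel edges. We write $e(G)$, $\delta(G)$,
$\Delta(G)$ and $\mu(G)$ for the number of edges, the minimum degree, the
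maximum degree and the maximum edge multiplicity of $G$. The \emph{chromatic
index} $\chi'(G)$ is the least number of matchings that partition $E(G)$.
Always $\chi'(G)\ge\Delta(G)$, and Vizing~\cite{Vizing} showed that
$\chi'(G)\le\Delta(G)+1$ when $G$ is simple.

A subgraph $H$ of $G$ is \emph{overfull} if
$e(H)>\Delta(G)\lfloor|V(H)|/2\rfloor$.\footnote{This is the definition in the
abstract of~\cite{PSmulti}. The additional requirement $\Delta(H)=\Delta(G)$ in
the introduction of that paper has to be omitted for multigraphs. For large
even $n$, triple every edge of $K_{n-1}$ and join a new vertex $v$ to each old
vertex by two edges. The only overfull induced subgraph of the resulting graph
$G$ is $G-v$, and $\Delta(G-v)<\Delta(G)$.}
Such a subgraph has odd order at least three and forces
$\chi'(G)>\Delta(G)$. An induced subgraph $H$ of odd order at least three is
\emph{full} if $e(H)=\Delta(G)\lfloor|V(H)|/2\rfloor$. More generally,
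$\chi'(G)$ is at least the \emph{fractional chromatic index}
\[
\chi'_f(G)=\max\Big\{\Delta(G),\ \max_X\frac{2e(G[X])}{|X|-1}\Big\},
\]
where $X$ runs over the vertex sets of odd size at least three.

The case $\mu(G)=1$ of the following statement is the Overfull Conjecture of
Chetwynd and Hilton~\cite{CH}. The general form appears in the book of
Stiebitz, Scheide, Toft and Favrholdt~\cite{SSTF}.

\begin{CON}[Multigraph Overfull Conjecture]\label{con:overfull}
A graph $G$ with $\Delta(G)>\mu(G)|V(G)|/3$ and no overfull subgraph satisfies
$\chi'(G)=\Delta(G)$.
\end{CON}

A \emph{1-factorization} is a partition of the edge set into perfect
matchings. For regular graphs, Plantholt and Tipnis~\cite{PT01} proposed the
following.

\begin{CON}[Multigraph 1-Factorization Conjecture]\label{con:factor}
A regular graph $G$ of even order $n$ and degree at least $\mu(G)n/2$ has a
1-factorization.
\end{CON}

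We use two known theorems on simple graphs. The first is due to Csaba, K\"uhn,
Lo, Osthus and Treglown, and the second comes from an earlier paper of
Plantholt and Shan.

\begin{THM}[\cite{CKLOT}]\label{thm:simple-regular}
For all sufficiently large even $n$, every regular simple graph of order $n$
and degree at least $n/2$ has a 1-factorization.
\end{THM}

\begin{THM}[\cite{PSsimple}]\label{thm:simple-dense}
Fix $0<\ve<1$. For all sufficiently large even $n$, every simple graph $G$ of
order $n$ with $\delta(G)\ge(1+\ve)n/2$ and no overfull subgraph satisfies
$\chi'(G)=\Delta(G)$.
\end{THM}

Plantholt and Tipnis~\cite{PT91,PT01} attacked Conjecture~\ref{con:factor} by
cutting a multigraph into simple graphs. Vaughan~\cite{Vaughan} proved it
asymptotically for fixed multiplicity, and Pfenninger~\cite{Pfenninger}
strengthened this to Hamilton decompositions. Plantholt and
Shan~\cite{PSmulti} then derived the next three theorems from
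Theorems~\ref{thm:simple-regular} and~\ref{thm:simple-dense}, with $18$ where
we have $13$. In each of them, $n_0$ is independent of $r$.

\begin{THM}\label{thm:A}
There is an $n_0$ such that, for all even $n\ge n_0$ and all $r\ge1$, every
regular graph $G$ of order $n$ with $\mu(G)\le r$ and degree at least
$r(n/2+13)$ has a 1-factorization.
\end{THM}

\begin{THM}\label{thm:B}
There is an $n_0$ such that, for all even $n\ge n_0$ and all $r\ge1$, every
graph $G$ of order $n$ with $\mu(G)\le r$ and $\delta(G)\ge r(n/2+13)$ that has
a full or overfull subgraph satisfies $\chi'(G)=\lceil\chi'_f(G)\rceil$. If it
has a full subgraph, then $\chi'(G)=\Delta(G)$.
\end{THM}

\begin{THM}\label{thm:C}
Given $0<\ve<1$, there is an $n_0$ such that, for all even $n\ge n_0$ and all
$r\ge1$, a graph $G$ of order $n$ with $\mu(G)\le r$ and
$\delta(G)\ge(1+\ve)rn/2$ satisfies $\chi'(G)=\Delta(G)$ exactly when it has no
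overfull subgraph.
\end{THM}

Stronger statements have appeared since. Chen, McDonald and Shan~\cite{CMS}
proved the Overfull Conjecture for large simple graphs with
$\Delta(G)\ge(1+\ve)n/2$, and Chen, Folz and Shan~\cite{CFS} proved it for all
large simple graphs. One version of the latter preprint also announces
Conjectures~\ref{con:overfull} and~\ref{con:factor} for large orders. Already
for simple graphs, the argument of~\cite{CFS} needs a structural partition and
separate coloring theorems for the edges outside and inside its parts. Our aim
is a short proof of Theorems~\ref{thm:A}--\ref{thm:C}, and we use neither
paper. Our only deep inputs are Theorems~\ref{thm:simple-regular}
and~\ref{thm:simple-dense}, the same two as in~\cite{PSmulti}. We assume no
lemma of~\cite{PSmulti} and no decomposition theorem of~\cite{PT91,PT01}.

The proof in~\cite{PSmulti} rests on four decompositions, according to whether
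$G$ is regular and whether $r$ is even. The one for regular $G$ and even $r$
is quoted from~\cite{PT91}. For irregular $G$, auxiliary vertices are attached,
and edges are counted after each cut to check that no piece has become
overfull. These counts lose a constant, so nearly overfull graphs need a
further argument.

Here one decomposition (Lemma~\ref{lem:decompose}) does all of this work. We
add \emph{virtual} edges to make $G$ regular, and cut the result into perfect
matchings and \emph{regular} pieces whose original edges form simple graphs.
Deleting a vertex from a regular graph of even order never leaves an overfull
subgraph, so nothing needs to be counted. The main step
(Lemma~\ref{lem:peel}) lowers the multiplicity by one, and it is the same for
$r=2$ as for odd $r$.

Several ingredients are borrowed. The outline of Lemma~\ref{lem:peel} is that
of~\cite[Lemma~3.2]{PSmulti}, which builds on~\cite{PT91}: double the edges,
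orient the singleton edges outside a forest, delete a Hamilton cycle that
avoids two forests, and alternate along an Euler tour. What we add is a way to
carry virtual edges through these steps, together with a finer rounding. After
this rounding, one application of P\'osa's theorem replaces the spanning tree
lemma and the repeated Hamiltonicity arguments of~\cite{PSmulti}.
Lemma~\ref{lem:even} is the usual orientation argument behind Petersen's
2-factor theorem. Lemma~\ref{lem:dense} and the passage from
Theorem~\ref{thm:A} to Theorem~\ref{thm:B} are adapted from~\cite{PSmulti}.
Realizing degree deficiencies by an auxiliary multigraph is a known device for
simple graphs; see, for example,~\cite{Shan}.

Section~2 collects the tools. Section~3 proves the decomposition lemma and
Theorems~\ref{thm:A} and~\ref{thm:B}. Section~4 deduces Theorem~\ref{thm:C}.

\section{Notation and preliminaries}

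We write $d_G(v)$ for the degree of $v$, $G[X]$ for the subgraph induced by
$X$, and $G-v$ for $G[V(G)\setminus\{v\}]$. To \emph{decompose} a graph is to
partition its edge set into spanning subgraphs. Two parallel edges count as a
cycle. A \emph{trail} is a walk with no repeated edge. Its \emph{ends} are its
first and last vertices, which may coincide. If all degrees of a graph are
even, then its edges can be partitioned into cycles, and it has an Euler tour
provided that it is connected. This remains true when loops are allowed.

\begin{THM}[P\'osa~\cite{Posa}]\label{thm:posa}
If a simple graph of order $n\ge3$ has no Hamilton cycle, then for some integer
$j$ with $1\le j<n/2$ it has at least $j$ vertices of degree at most $j$.
\end{THM}

This contains Dirac's theorem. Applying it to the underlying simple graph and
taking alternate edges of a Hamilton cycle gives the following.

\begin{LEM}\label{lem:matching}
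A graph $G$ of even order $n\ge4$ with $\mu(G)\le r$ and $\delta(G)\ge rn/2$
has a perfect matching.
\end{LEM}

A family of sets is \emph{laminar} if any two of its members are disjoint or
nested. The next lemma is a standard consequence of the integrality of network
flows.

\begin{LEM}[Nash-Williams~\cite{NW}]\label{lem:laminar}
Let $\mathcal P_1$ and $\mathcal P_2$ be laminar families of subsets of a finite
set $E$, and let $q$ be a positive integer. Then $E$ can be partitioned into
$q$ classes so that every class $A$ and every
$P\in\mathcal P_1\cup\mathcal P_2$ satisfy
$\lfloor|P|/q\rfloor\le|A\cap P|\le\lceil|P|/q\rceil$.
\end{LEM}

The lemma is often stated for a single class $A$. The form above follows by
induction on $q$, because $|P\setminus A|/(q-1)$ again lies between
$\lfloor|P|/q\rfloor$ and $\lceil|P|/q\rceil$.

\begin{LEM}\label{lem:dense}
Let $G$ have even order $n$, with $\mu(G)\le r$ and $\delta(G)\ge r(n/2+1)$.
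Then every full or overfull subgraph of $G$ has $n-1$ vertices.
\end{LEM}

\begin{proof}
Let $X$ be the vertex set of such a subgraph, and put $\Delta=\Delta(G)$ and
$t=n-|X|$. From $\Delta(|X|-1)\le2e(G[X])\le r|X|(|X|-1)$ we get
$\Delta\le r|X|$, so $t<n/2$. The number of edges leaving $X$ is at most
$\Delta|X|-2e(G[X])\le\Delta<rn$. Counted from the other side, it is at least
\[
t\big(\delta(G)-r(t-1)\big)\ \ge\ rt(n/2+2-t)\ =\ rn+r(t-2)(n/2-t).
\]
Hence $t<2$, and $t=1$ because $t$ is odd.
\end{proof}

For a graph $G$ of order $n$, a vertex $v$ and an integer $k$, summing degrees
gives
\begin{equation}\label{eq:def}
\sum_{u\ne v}\big(k-d_G(u)\big)=\big(k-d_G(v)\big)+\big(k(n-2)-2e(G-v)\big).
\end{equation}
The last lemma of this section is a case of Hakimi's theorem on degree
sequences~\cite{Hakimi}.

\begin{LEM}\label{lem:complete}
If $G$ has even order and no overfull subgraph, then $G$ is a spanning subgraph
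of a $\Delta(G)$-regular graph.
\end{LEM}

\begin{proof}
Put $f(v)=\Delta(G)-d_G(v)$. The sum of the numbers $f(v)$ is even, say $2t$.
No $G-v$ is overfull, so~\eqref{eq:def} with $k=\Delta(G)$ gives $f(v)\le t$
for all $v$. Form a list of length $2t$ in which each vertex $v$ occupies
$f(v)$ consecutive places. For $1\le i\le t$, the entries in places $i$ and
$i+t$ are distinct, and we join them by a new edge.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

In the next three lemmas, $K$ is a graph of even order $n$ in which every edge
is labeled \emph{real} or \emph{virtual}. Subgraphs inherit the labels, and
$K^\circ$ is the spanning subgraph formed by the real edges. For positive
integers $r$ and $d$, we say that $K$ has \emph{type $(r,d)$} if
\[
K\text{ is regular},\qquad \mu(K^\circ)\le r,\qquad \delta(K^\circ)\ge rd.
\]
Virtual edges may have any multiplicity. They are needed only for
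Theorem~\ref{thm:C}.

\begin{LEM}\label{lem:even}
Let $r$ be even and $d\ge2$. If $K$ has type $(r,d)$ and degree divisible by
$r$, then $K$ decomposes into $r/2$ graphs of type $(2,d-1)$ and even degree.
\end{LEM}

\begin{proof}
Let $r=2q$ and let $K$ have degree $rs$. Partition $E(K)$ into cycles, first
taking as many pairs of parallel real edges as possible, and orient each cycle
cyclically. All indegrees and outdegrees equal $qs$, and at most $q$ real arcs
go from any vertex $v$ to any vertex $w$.

Let $\mathcal P_1$ contain, for every $v$, the set of arcs leaving $v$, the set
of real arcs leaving $v$, and for each $w$ the set of real arcs from $v$ to
$w$. Define $\mathcal P_2$ likewise for entering arcs. By
Lemma~\ref{lem:laminar}, the arcs split into $q$ classes. Each class is
$2s$-regular, has at most one real arc in each direction between two vertices,
and has more than $d_{K^\circ}(v)/q-2\ge2(d-1)$ real arcs at each vertex $v$.
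\end{proof}

\begin{LEM}\label{lem:peel}
Let $r\ge2$ and $d\ge n/2+8$. If $K$ has type $(r,d)$ and degree divisible by
$r$, then $K$ decomposes into a real Hamilton cycle, a graph of type
$(1,d-2)$, and a graph of type $(r-1,d-2)$.
\end{LEM}

\begin{proof}
Let $K$ have degree $rs$. Group its edges into \emph{bundles}: all the real
edges joining two given vertices form one real bundle, and each virtual edge
is a virtual bundle by itself. Let $B$ be the graph on $V(K)$ whose edges are
the bundles, and let $m(e)$ be the size of the bundle $e$. The real edges of
$B$ form a simple graph. Call $e$ \emph{light} if $m(e)=1$ and \emph{heavy}
otherwise, so that heavy edges are real.

For a function $w$ on $E(B)$, let $w(v)$, $w^\circ(v)$ and $w^*(v)$ be its sums
over all edges, over the real edges and over the heavy edges at $v$,
respectively. Thus $m(v)=rs$ and $m^\circ(v)\ge rd\ge r(n/2+8)$.

We would like to take the share $m(e)/r$ of each bundle. We first round these
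shares to half-integers $x(e)/2$. We then delete a Hamilton cycle so that the
edges with share $1/2$ form a connected graph, and round them along an Euler
tour.

\begin{CLA}\label{cla:round}
There are a forest $Z$ of light edges and a function $x:E(B)\to\{0,1,2\}$ such
that
\begin{enumerate}[(a)]
\item $x(e)=2$ if $m(e)=r$, and $x(e)\le m(e)$ if $e\notin Z$;
\item $x(v)=2s$, $|x^\circ(v)-2m^\circ(v)/r|<2$ and $|x^*(v)-2m^*(v)/r|<2$ for
every vertex $v$.
\end{enumerate}
\end{CLA}

\begin{proof}
Delete cycles from the graph of light edges until a forest $Z$ remains, and
orient each deleted cycle cyclically. Replace every edge of these cycles by
two arcs in its direction, and every other edge $e$ of $B$ by $m(e)$ arcs in
each direction. An arc is real or heavy if its edge is. Each edge $e$ has
become $2m(e)$ arcs, and all indegrees and outdegrees equal $rs$.

Let $\mathcal P_1$ contain, for every $v$, the set of all arcs leaving $v$, the
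set of real ones, the set of heavy ones, and for each edge $e$ the set of arcs
of $e$ leaving $v$. Define $\mathcal P_2$ likewise for entering arcs. Both
families are laminar. Take one class $A$ from Lemma~\ref{lem:laminar} with
$q=r$, and let $x(e)$ be the number of arcs of $e$ in $A$. Adding the bounds for
leaving and entering arcs gives (b).

In a given direction, $e$ has at most $r$ arcs. So $A$ contains at most one of
them, and exactly one if there are $r$. Hence $x(e)\le2$, with equality when
$m(e)=r$. A light edge outside $Z$ has arcs in only one direction, so it has
$x(e)\le1$. This gives (a).
\end{proof}

Let $T$ be a maximal forest among the real edges $e$ with $x(e)=1$. Let $J$ be
the spanning simple graph formed by the real edges $e\notin T\cup Z$ with
$x(e)\ge1$.

\begin{CLA}\label{cla:hamilton}
$J$ has a Hamilton cycle.
\end{CLA}

\begin{proof}
By (b), $x^\circ(v)>n+14$. So at least $n/2+8$ real edges at $v$ have
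$x(e)\ge1$, and
\begin{equation}\label{eq:loss}
d_T(v)+d_Z(v)\ge n/2+8-d_J(v).
\end{equation}
Suppose that $v$ meets $h$ heavy edges. It then meets at most $n-1-h$ light real
edges. As $r\ge2$, (b) gives
\[
x^*(v)>\frac2r\big(m^\circ(v)-(n-1-h)\big)-2\ge(n+16)-(n-1-h)-2=h+15.
\]
Thus at least $16$ heavy edges at $v$ have $x(e)=2$. None of them lies in
$T\cup Z$, so $\delta(J)\ge16$.

If $J$ has no Hamilton cycle, then Theorem~\ref{thm:posa} yields $j$ vertices of
degree at most $j$, where $16\le j<n/2$. Summing~\eqref{eq:loss} over these
vertices gives
\[
2e(T)+2e(Z)\ge j(n/2+8-j)=4n+(j-8)(n/2-j)>4n,
\]
which is impossible for two forests.
\end{proof}

Let $C$ be a Hamilton cycle of $J$. Put $y(e)=x(e)-1$ on $C$ and $y(e)=x(e)$
elsewhere, so that $y(v)=2s-2$ for all $v$. Let $Q$ be the spanning subgraph of
$B$ formed by the edges with $y(e)=1$.

\begin{CLA}\label{cla:euler}
The edges of $Q$ can be colored red and blue so that, at every vertex, exactly
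half of the edges are red, and the number of red real edges is within $1$ of
half the number of real edges.
\end{CLA}

\begin{proof}
All degrees of $Q$ are even because each $y(v)$ is even, and $e(Q)$ is even
because $\sum_ey(e)=n(s-1)$ is even. Moreover, the real edges of $Q$ connect all
vertices. Indeed, they include $T$ and every edge of $C$ with $x(e)=2$, and
each remaining edge of $C$ has $x(e)=1$, so its ends are joined by a path in
$T$.

Partition the virtual edges of $Q$ into as few trails as possible. No vertex is
an end of two of these trails, since such trails could be concatenated.
Replace each trail by one edge between its ends, or by a loop if it is closed.
The resulting graph is connected and has even degrees. Take an Euler tour of
it and put the trails back. This gives an Euler tour of $Q$ in which each
trail is traversed without interruption.

Color this tour alternately red and blue. Its length is even, so the colors
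are balanced at every vertex. At a given vertex, all but at most two of the
virtual edges are paired as consecutive edges of a trail, and each such pair
has both colors. So the numbers of red and blue virtual edges there differ by
at most $2$, and hence so do the numbers of red and blue real edges.
\end{proof}

Form a spanning subgraph $L$ of $K$ by taking one edge from each bundle that is
red or has $y(e)=2$. Realize $C$ in $K$ by taking one edge from each of its
bundles. These choices can be made disjoint: a bundle used by both $L$ and $C$
has $x(e)=2$ and lies outside $Z$, so $m(e)\ge2$ by (a). Let $K'$ be the
spanning subgraph formed by the remaining edges of $K$.

By Claim~\ref{cla:euler}, $d_L(v)=y(v)/2=s-1$ for all $v$, so $L$ and $K'$ are
regular. The graph $L^\circ$ is simple. By (a), a bundle of size $r$ either lies
on $C$ or has $y(e)=2$. In both cases it loses an edge, so
$\mu((K')^\circ)\le r-1$. Finally, $d_{L^\circ}(v)$ is within $1$ of
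$y^\circ(v)/2=x^\circ(v)/2-1$, and (b) gives
\[
m^\circ(v)/r-3<d_{L^\circ}(v)<m^\circ(v)/r+1.
\]
Hence $d_{L^\circ}(v)\ge d-2$. The real degree of $v$ in $K'$ is
$m^\circ(v)-2-d_{L^\circ}(v)>(r-1)d-3$, so it is at least
$(r-1)d-2\ge(r-1)(d-2)$. Thus $L$ has type $(1,d-2)$ and $K'$ has type
$(r-1,d-2)$.
\end{proof}

\begin{LEM}\label{lem:decompose}
If $K$ has type $(r,d)$ with $d\ge n/2+13$, then $K$ decomposes into real
perfect matchings and $r$ graphs of type $(1,d-7)$.
\end{LEM}

\begin{proof}
We may assume that $r\ge2$. If a graph has type $(r,d)$ with $d>n/2$, then
Lemma~\ref{lem:matching} lets us delete fewer than $r$ real perfect matchings,
one at a time, to reach a graph of type $(r,d-1)$ and degree divisible by $r$.
Call this \emph{trimming}. Note also that a Hamilton cycle splits into two
perfect matchings.

Let $r$ be even, and assume only that $d\ge n/2+10$. Trim $K$ and apply
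Lemma~\ref{lem:even} to obtain $r/2$ graphs of type $(2,d-2)$ and even degree.
Lemma~\ref{lem:peel} splits each of them into a real Hamilton cycle and two
graphs of type $(1,d-4)$.

Let $r$ be odd. Trim $K$ and apply Lemma~\ref{lem:peel} to obtain a real
Hamilton cycle, a graph of type $(1,d-3)$ and a graph of type $(r-1,d-3)$. By
the even case, the last graph decomposes into real perfect matchings and $r-1$
graphs of type $(1,d-7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Label all edges of $G$ real. By Lemma~\ref{lem:decompose}, $G$ decomposes into
perfect matchings and regular simple graphs of degree at least $n/2+6$.
Theorem~\ref{thm:simple-regular} applies to each of these graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $n_0$ from Theorem~\ref{thm:A} and put $p=(n-2)/2$. By
Lemma~\ref{lem:dense}, some vertex $v$ satisfies $e(G-v)\ge\Delta(G)p$, and
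equality holds for some $v$ if $G$ has a full subgraph. For both assertions it
therefore suffices to show that $\chi'(G)\le\lceil e(G-v)/p\rceil$.

Write $e(G-v)=kp+t$ with integers $k\ge\Delta(G)$ and $0\le t<p$. By
Lemma~\ref{lem:matching}, the graph $G-v-w$ has a perfect matching for any
$w\ne v$. Delete $t$ edges of this matching from $G$, which costs one color if
$t>0$. The remaining graph $H$ satisfies
\begin{equation}\label{eq:tight}
\Delta(H)\le k,\qquad e(H-v)=kp,\qquad d_H(v)\ge r(n/2+13).
\end{equation}

We show, by induction on $k-d_H(v)$, that every spanning subgraph $H$ of $G$
satisfying~\eqref{eq:tight} has $\chi'(H)\le k$. By~\eqref{eq:def},
\[
\sum_{u\ne v}\big(k-d_H(u)\big)=k-d_H(v).
\]
If $d_H(v)=k$, then $H$ is regular and Theorem~\ref{thm:A} applies. Otherwise,
the identity shows that $\delta(H)=d_H(v)$ and that $d_H(u)<k$ for some
$u\ne v$. By Lemma~\ref{lem:matching}, $H-u-v$ has a perfect matching. Deleting
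it from $H$ leaves $d_H(v)$ unchanged and gives a graph
satisfying~\eqref{eq:tight} with $k-1$ in place of $k$. This completes the
induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

\begin{proof}
Put $d=\lfloor(1+\ve)n/2\rfloor$. Let $n$ be so large that $d\ge n/2+13$, that
$d-7\ge(1+\ve/2)n/2$, and that Theorem~\ref{thm:simple-dense} holds with
$\ve/2$ in place of $\ve$. An overfull subgraph forces $\chi'(G)>\Delta(G)$, so
suppose that $G$ has none.

By Lemma~\ref{lem:complete}, we can add virtual edges to $G$ to obtain a
$\Delta(G)$-regular graph $K$ with $K^\circ=G$. Then $K$ has type $(r,d)$. By
Lemma~\ref{lem:decompose}, it decomposes into $t$ perfect matchings of $G$, for
some $t\ge0$, and graphs $L_1,\ldots,L_r$ of type $(1,d-7)$. If $s_i$ is the
degree of $L_i$, then $t+s_1+\cdots+s_r=\Delta(G)$. So it is enough to show
that each simple graph $L_i^\circ$ satisfies $\chi'(L_i^\circ)\le s_i$.

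If $\Delta(L_i^\circ)<s_i$, this is Vizing's theorem. Otherwise
$\Delta(L_i^\circ)=s_i$. Since $L_i$ is regular, every vertex $v$ satisfies
\[
e(L_i^\circ-v)\le e(L_i-v)=s_i(n-2)/2.
\]
Hence $L_i^\circ$ has no overfull subgraph, by Lemma~\ref{lem:dense}. As
$\delta(L_i^\circ)\ge(1+\ve/2)n/2$, Theorem~\ref{thm:simple-dense} gives
$\chi'(L_i^\circ)=s_i$.
\end{proof}

\end{document}
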